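\documentclass[leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\title[The Bishop-Phelps-Bollob\'as property for $(c_0,\ell_1)$]{The real pair $(c_0,\ell_1)$ fails the Bishop-Phelps-Bollob\'as property, and sharp estimates for $(\ell_\infty^n,L_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real pair $(c_0,\ell_1)$ does not have the Bishop-Phelps-Bollob\'as property for operators. In fact a real pair $(C_0(K),L_1(\mu))$ has this property only when one of the two spaces is finite-dimensional. We also measure the failure: for small $\eps$ and large $n$, the best modulus of $(\ell_\infty^n,\ell_1)$ is $\exp(-\Theta(\eps^{-2}\log^2 n))$, whereas for $2/3<\eps<1$ it decays polynomially in $n$.
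\end{abstract}

\maketitle

\section{Introduction}

The Bishop-Phelps theorem \cite{BP} asserts that every functional on a Banach space is a limit of norm attaining ones. Bollob\'as \cite{Bol} showed that a point where the functional almost attains its norm can be approximated at the same time. Density of norm attaining operators has been studied since the work of Lindenstrauss \cite{Lin}. The operator version of the result of Bollob\'as was formulated by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}, and we recall it in quantitative form. As usual, $B_X$ and $S_X$ are the closed unit ball and the unit sphere of $X$, and $L(X,Y)$ is the space of bounded linear operators from $X$ to $Y$.

\begin{definition}
For $0<\eps<1$, let $\eta(X,Y,\eps)$ be the supremum of the numbers $\eta\in[0,1]$ with the following property. Whenever $T\in S_{L(X,Y)}$, $x_0\in S_X$ and $\|Tx_0\|>1-\eta$, one can find $S\in S_{L(X,Y)}$ and $u_0\in S_X$ with
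$$
\|Su_0\|=1,\qquad \|u_0-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property for operators} (BPBp) if this modulus is positive for every $\eps$.
\end{definition}

Several positive results are known when the domain is a space of continuous functions. Kim \cite{Kim} obtained the BPBp for $(c_0,Y)$ with $Y$ uniformly convex, and Kim and Lee \cite{KL} extended this to $(C(K),Y)$. Pairs $(C(K_1),C(K_2))$ have the property, by \cite{ABC} in the real case and by \cite{DR} in the complex case. For complex scalars, Acosta \cite{Ac} proved it for all pairs $(C_0(K),L_1(\mu))$, and Kim, Lee and Mart\'{\i}n \cite{KLM} proved the version for bilinear forms on $C_0(K_1)\times C_0(K_2)$. Both proofs use the complex uniform convexity of $L_1(\mu)$. For real scalars the question was left open for $(c_0,\ell_1)$ and for $(L_\infty,L_1)$; see \cite{AD} and \cite{AS}, where the second paper gives an affirmative answer for positive operators.

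This problem led to the study of the real pairs $(\ell_\infty^n,Y)$, for $n=3$ in \cite{ABGKM}, for $n=4$ in \cite{ADS}, and for every $n$ by Acosta and D\'avila \cite{AD}. The latter authors characterized the BPBp of $(\ell_\infty^n,Y)$ by a geometric property of $Y$, the AHSp-$\ell_\infty^n$. They deduced that $(\ell_\infty^n,L_1(\mu))$ has the BPBp. Their induction yields a modulus of the form $\eps^4e^{-O(n^2)}$, and the problem for $(c_0,\ell_1)$ amounts to asking whether the dependence on $n$ can be removed.

The aim of this paper is to answer that question and to find the true dependence on $n$. In Section 2 we prove that $\eta(c_0,\ell_1,\eps)=0$ for \emph{every} $0<\eps<1$ (Theorem \ref{th-fail}). Section 3 improves the modulus of \cite{AD} (Theorem \ref{th-lower}), and Section 4 shows that the new estimate is optimal (Theorem \ref{th-sharp}). Together they give absolute constants $c,C,\eps_0>0$ such that, for every infinite-dimensional $L_1(\mu)$,
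$$
\exp\Bigl(-C\,\frac{\log^2n}{\eps^2}\Bigr)\le\eta(\ell_\infty^n,L_1(\mu),\eps)\le\exp\Bigl(-c\,\frac{\log^2n}{\eps^2}\Bigr)
\qquad(\eps\le\eps_0,\ n\ge\eps^{-13}).
$$
Some restriction on $\eps$ is needed here, since for $2/3<\eps<1$ the modulus lies between two negative powers of $n$. Section 5 collects the consequences for classical spaces, including the failure of the bilinear version on real $c_0\times c_0$.

Let us describe the main ideas. Suppose that a norm-one operator $S$ with values in $L_1$ attains its norm at every point of a face $\{(1,z):\|z\|_\infty\le1\}$ of the cube. Then $\sum_j\|Se_j\|\le1$, where $j$ runs over the free coordinates. Nothing similar is true if the norm is only almost attained. To see this we truncate a Riesz product and sample a few of its translates. The resulting operator almost maps the cube into $B_{L_\infty}$, but it is far from every operator with $\sum_j\|Se_j\|\le1$. The sharp example combines this construction, over a large alphabet, with a rigidity property of sums of independent variables. The lower estimates come from duality and random sampling.

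Some of the tools are classical. The sampling in Lemma \ref{le-sample} is the empirical method used to embed subspaces of $L_1$ into $\ell_1^N$ \cite{Sch,BLM}, and the one in Proposition \ref{pr-dist} goes back to Maurey \cite{Pis}. Part a) of that proposition is the exponential argument from the theory of numerical ranges in Banach algebras \cite{BD}. Lemma \ref{le-round} is a variant of the Friedgut-Kalai-Naor theorem \cite{FKN}; see \cite{Fil,RS} for closely related statements.

From now on all spaces are \emph{real}, $K$ is a locally compact Hausdorff space and $\mu$ is a positive measure. Unless another measure is specified, $\E$ and $L_p$-norms on a finite set refer to the uniform probability. For disjoint finite sets $I,J$ we write the elements of $\ell_\infty^{I\cup J}$ as pairs $(x,z)$. We denote by $e_j$ the unit vectors and by $1$ the constant function.

\section{The pair $(c_0,\ell_1)$ fails the Bishop-Phelps-Bollob\'as property}

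We first prepare two lemmas, which will be used again in Section 4. Recall Hoeffding's inequality and its usual consequence. If each of $Z_1,\dots,Z_N$ is the average of $m$ independent random variables with values in $[-1,1]$, then
\begin{equation}\label{hoeff}
{\mathbb P}(|Z_i-\E Z_i|>t)\le2e^{-mt^2/2},\qquad \E\max_{i\le N}|Z_i-\E Z_i|\le\sqrt{2\log(2N)/m}.
\end{equation}

\begin{lemma}\label{le-sample}
Let $H,V$ be finite sets and $\Phi:H\times V\to\R$. For $\psi:V\to\R$ put $F_\psi(h)=\E_v\Phi(h,v)\psi(v)$. Let $h_1,\dots,h_M$ be independent and uniformly distributed in $H$, and let
$$
Y_p=\sup_{\|\psi\|_p\le1}\Bigl|\frac1M\sum_{i=1}^M|F_\psi(h_i)|-\|F_\psi\|_1\Bigr|.
$$
Then $\E Y_2\le4\|\Phi\|_2/\sqrt M$ and $\E Y_1\le4\|\Phi\|_\infty\sqrt{2\log(2|V|)/M}$.
\end{lemma}

\begin{proof}
Let $\epsilon_i$ be independent random signs and let $p'$ be the exponent conjugate to $p$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
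$$
\E Y_p\le4\,\E\sup_{\|\psi\|_p\le1}\Bigl|\frac1M\sum_i\epsilon_iF_\psi(h_i)\Bigr|=4\,\E\Bigl\|\frac1M\sum_i\epsilon_i\Phi(h_i,\cdot)\Bigr\|_{p'}.
$$
For $p=2$ use orthogonality, and for $p=1$ use \eqref{hoeff}.
\end{proof}

The second lemma reduces all our negative results to statements about finite matrices.

\begin{lemma}\label{le-transfer}
Let $\nu$ be a probability with full support on a finite set $\Omega$, and let $\eps,\delta\in(0,1)$. Let $T:\ell_\infty^{I\cup J}\to L_1(\nu)$ satisfy $T(1,0)=1$ and $\|T\|\le1+\delta$. Assume that $K$ has at least $|I|+|J|$ points, that $L_1(\mu)$ is infinite-dimensional and that $\eta(C_0(K),L_1(\mu),\eps)>\delta$. Then there are $S_1,S:\ell_\infty^{I\cup J}\to L_1(\nu)$ and $y_0:\Omega\to[-1,1]$ such that
\begin{enumerate}
\item[1)] $\|S_1-T\|\le\eps+\delta$ and $\sum_{j\in J}\|S_1e_j\|\le1$;
\item[2)] $\|S-y_0T\|\le\eps+\delta$, $\|S\|=1$, and $\int S(1,z)\,d\nu=1$ whenever $\|z\|_\infty\le1$.
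\end{enumerate}
\end{lemma}

\begin{proof}
Choose a measurable partition $(\Gamma_\omega)_{\omega\in\Omega}$ of the measure space of $\mu$, and nonnegative norm-one functions $\phi_\omega\in L_1(\mu)$ supported in $\Gamma_\omega$. Define
$$
\iota f=\sum_\omega\nu(\omega)f(\omega)\phi_\omega,\qquad (Pf)(\omega)=\frac1{\nu(\omega)}\int_{\Gamma_\omega}f\,d\mu .
$$
Then $\iota:L_1(\nu)\to L_1(\mu)$ is an isometry, $P$ is a contraction preserving integrals, and $P\iota$ is the identity. Take distinct points $t_i\in K$ ($i\in I\cup J$), put $Qf=(f(t_i))_i$, and pick $x_0\in S_{C_0(K)}$ with $Qx_0=(1,0)$.

The operator $\iota TQ/\|T\|$ has norm one, and its value at $x_0$ has norm greater than $1-\delta$. Hence there are a norm-one operator $\widetilde S$ and $u_0\in S_{C_0(K)}$ with
$$
\|\widetilde Su_0\|=1,\qquad\|u_0-x_0\|<\eps,\qquad\|\widetilde S-\iota TQ\|\le\eps+\delta .
$$
Let $y$ be a measurable function with values in $\{-1,1\}$ such that $\int y\widetilde Su_0\,d\mu=1$.

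Choose continuous functions $\psi_i$ with disjoint compact supports and $0\le\psi_i\le1=\psi_i(t_i)$. We may require $u_0>0$ on the support of $\psi_i$ for $i\in I$, and $|u_0|<\eps$ on the support of $\psi_j$ for $j\in J$. Fix $i_0\in I$ and define $E:\ell_\infty^{I\cup J}\to C_0(K)$ by
$$
Ew=\sum_{i\in I\cup J}w(i)\psi_i+w(i_0)\Bigl(1-\sum_{i\in I\cup J}\psi_i\Bigr)u_0 .
$$
Then $\|E\|\le1$ and $QE$ is the identity. If $\|z\|_\infty\le1$, then
$$
E(1,z)-u_0=\sum_{i\in I}\psi_i(1-u_0)+\sum_{j\in J}\psi_j(z_j-u_0),
$$
so $u_0-\frac{1-\eps}2(E(1,z)-u_0)$ belongs to $B_{C_0(K)}$. Thus $u_0$ is a proper convex combination of $E(1,z)$ and another point of the ball. It follows that $\int y\widetilde SE(1,z)\,d\mu=1$.

In particular $y\widetilde SE(1,z)\ge0$ almost everywhere for each sign vector $z$, that is,
$$
\sum_{j\in J}|\widetilde SEe_j|\le y\widetilde SE(1,0).
$$
It remains to take $S_1=P\widetilde SE$, $Sw=P(y\widetilde SEw)$ and $y_0(\omega)=\int y\phi_\omega\,d\mu$, and to note that $P(y\,\iota f)=y_0f$.
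\end{proof}

For $0<\rho<1$ and $t\in\{-1,1\}^d$, write $t_A=\prod_{l\in A}t_l$. We consider the Riesz product and its truncations,
$$
\Pi(t)=\prod_{l=1}^d(1+\rho t_l)=\sum_A\rho^{|A|}t_A,\qquad\Pi_D(t)=\sum_{|A|\le D}\rho^{|A|}t_A .
$$
We have $\Pi>0$ and $\|\Pi\|_1=1$. For every $0<\alpha\le1$,
\begin{equation}\label{riesz}
\|\Pi_D\|_2^2=\sum_{s\le D}\binom ds\rho^{2s}\le\alpha^{-D}(1+\alpha\rho^2)^d\le\alpha^{-D}e^{\alpha\rho^2d}.
\end{equation}

\begin{theorem}\label{th-fail}
For every $0<\eps<1$ there are $c>0$ and $n_0$ such that
$$
\eta(C_0(K),L_1(\mu),\eps)\le n^{-c}
$$
whenever $n\ge n_0$, $K$ has at least $n$ points and $L_1(\mu)$ is infinite-dimensional. In particular, $\eta(c_0,\ell_1,\eps)=0$ for every $0<\eps<1$.
\end{theorem}

\begin{proof}
Put $\theta=(1-\eps)/3$, $\rho=1-\theta$, $M=n-1$, $d=\lceil4\theta^{-2}\log n\rceil$ and $D=\lceil\alpha d\rceil$. By \eqref{riesz} we can fix $\alpha=\alpha(\eps)>0$ so small that $\|\Pi_D\|_2^2\le\sqrt n$ for all large $n$.

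Let $V=\{-1,1\}^d$, with its uniform probability $\nu$, and let
$$
k(t)=\tfrac12\bigl(\Pi_D(t)-\Pi_D(-t)\bigr),\qquad F_\psi(h)=\E_vk(hv)\psi(v)\quad(h\in V).
$$
The odd part of $\Pi$ has $L_1$-norm at most $1$. It differs from $k$ by a function whose Walsh coefficients are bounded by $\rho^D$. Hence $\|F_\psi\|_1\le\|\psi\|_1+\rho^D\|\psi\|_2$. By Lemma \ref{le-sample} there are $h_1,\dots,h_M\in V$ such that, for every $\psi$,
\begin{equation}\label{sampled}
\frac1M\sum_{j=1}^M|F_\psi(h_j)|\le\|\psi\|_1+\delta\|\psi\|_2,\qquad\text{where }\ \delta=\rho^D+\frac{4n^{1/4}}{\sqrt M}.
\end{equation}
Note that $2\delta\le n^{-c}$ for some $c=c(\eps)>0$ and all large $n$.

For $x\in\R$ and $z\in\R^M$ define
$$
(Gz)(v)=\frac1M\sum_{j=1}^Mz_jk(h_jv),\qquad T(x,z)=x\cdot 1+Gz\in L_1(\nu).
$$
Applying \eqref{sampled} to $\psi=\chi_B\operatorname{sign}(Gz)$ we get
\begin{equation}\label{unif}
\int_B|Gz|\,d\nu\le\nu(B)+\delta\qquad(B\subset V,\ \|z\|_\infty\le1).
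\end{equation}
The choice $B=\{Gz<-1\}$ shows that $\int(1+Gz)^-d\nu\le\delta$. Since $\int Gz\,d\nu=0$, it follows that $\|T(1,z)\|\le1+2\delta$. Therefore $\|T\|\le1+2\delta$ as an operator on $\ell_\infty^n$.

Suppose that $\eta(C_0(K),L_1(\mu),\eps)>2\delta$. Lemma \ref{le-transfer} provides $S_1$ with $\|S_1-T\|\le\eps+2\delta$ and $\sum_j\|S_1e_j\|\le1$. Let
$$
\xi_j(v)=\frac1d\sum_{l=1}^dh_j(l)v_l,\qquad B=\Bigl\{v:\max_j|\xi_j(v)|>\theta\Bigr\},\qquad z^l=(h_j(l))_{j\le M}.
$$
By \eqref{hoeff}, $\nu(B)\le2/n$. Consider the following functional on $L(\ell_\infty^n,L_1(\nu))$:
$$
\Lambda(R)=\frac1d\sum_{l=1}^d\int_{V\setminus B}v_l\,R(0,z^l)\,d\nu=\sum_{j=1}^M\int_{V\setminus B}\xi_j\,Re_j\,d\nu .
$$
The first expression shows that $\|\Lambda\|\le1$, and the second one that $\Lambda(S_1)\le\theta$.

On the other hand $\E_vv_lk(h_jv)=\rho h_j(l)$, so $\int v_lGz^l\,d\nu=\rho$ for each $l$. By \eqref{unif}, $\Lambda(T)\ge\rho-2/n-\delta$. Consequently
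$$
\eps+2\delta\ge\Lambda(T-S_1)\ge\rho-\theta-\frac2n-\delta=\eps+\theta-\frac2n-\delta,
$$
which is false for large $n$.
\end{proof}

\section{Lower estimates for the modulus of the pair $(\ell_\infty^n,L_1(\mu))$}

In this section we estimate, by duality, the distance from an operator to the operators that attain their norm on a given face of the cube.

For $T\in L(\ell_\infty^n,\ell_1^m)$ and an $n\times m$ matrix $w$ with columns $w_j$, put $\langle T,w\rangle=\sum_j(Tw_j)(j)$. The operator norm is dual to the projective norm $\|\cdot\|_\pi$. The unit ball of this norm is the convex hull of the matrices $x\otimes y$, where $x$ and $y$ are sign vectors. The norm $\|\cdot\|_\pi$ is submultiplicative for the entrywise product, and
$$
\max_{i,j}|w_j(i)|\le\|w\|_\pi\le n\max_{i,j}|w_j(i)|.
$$

For a nonempty $I\subset\{1,\dots,n\}$ let $p=\chi_I\otimes1$ and
$$
F_I=\{x\in B_{\ell_\infty^n}:x=1\text{ on }I\},\qquad\mathcal K_I=\{S:\langle S,p\rangle=\|S\|\}.
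$$
Since $\chi_I$ is the center of $F_I$, each $S\in\mathcal K_I$ attains its norm at every point of $F_I$. Let $\mathcal C_I$ be the convex cone generated by the finitely many matrices $p-x\otimes y$, where $x,y$ are sign vectors. Then $\mathcal K_I$ is the dual cone of $\mathcal C_I$. By the Hahn-Banach and bipolar theorems,
\begin{equation}\label{dual}
\dist(T,\mathcal K_I)=\max\{-\langle T,w\rangle:w\in\mathcal C_I,\ \|w\|_\pi\le1\}.
\end{equation}

\begin{proposition}\label{pr-dist}
Let $T\in L(\ell_\infty^n,\ell_1^m)$ satisfy $\|T\|\le1$ and $\langle T,p\rangle\ge1-\delta$, where $0<\delta\le1$.
\begin{enumerate}
\item[a)] If $I=\{1,\dots,n\}$, then $\dist(T,\mathcal K_I)\le2\sqrt\delta$.
\item[b)] For every $I$, $\dist(T,\mathcal K_I)\le2^{n+2}\delta$.
\item[c)] For every $I$ and $0<\gamma<1$, with $N=\lceil32\gamma^{-2}\log(3n)\rceil$,
$$
\dist(T,\mathcal K_I)\le3\gamma+11\gamma^{-1}(|I|+1)^N\delta .
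$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=\sum_k\lambda_k(p-x_k\otimes y_k)$, where $\lambda_k\ge0$ and $x_k,y_k$ are sign vectors, and assume that $\|w\|_\pi\le1$. By \eqref{dual} it is enough to bound $\langle T,w\rangle$ from below.

a) Now $p$ is the unit for the entrywise product. For $0<t\le1$ we have
$$
\|\exp(-tw)\|_\pi\le\prod_ke^{-t\lambda_k}\|\exp(t\lambda_kx_k\otimes y_k)\|_\pi\le1
$$
and $\|\exp(-tw)-p+tw\|_\pi\le t^2$. So $1\ge1-\delta-t\langle T,w\rangle-t^2$, and we take $t=\sqrt\delta$.

For b) and c) we begin with two observations. If $z\in B_{\ell_\infty^n}$ vanishes on $I$, then $\langle T,(\chi_I-z)\otimes1\rangle\le1$, so
\begin{equation}\label{obs1}
\langle T,z\otimes1\rangle\ge-\delta .
\end{equation}
Hence, for $x\in F_I$, the coordinates of $Tx$ add up to at least $1-2\delta$. As $\|Tx\|_1\le1$, we get
\begin{equation}\label{obs2}
\|(Tx)^-\|_1\le\delta\qquad(x\in F_I).
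\end{equation}

Put $r=|I|$ and fix $i_0\in I$. We may assume that $x_k(i_0)=1$ for all $k$. Write $y_k=1-2\chi_k$, where $\chi_k$ takes values in $\{0,1\}$. Then
$$
w=a\otimes1+2\sum_k\lambda_kx_k\otimes\chi_k,\qquad\text{where }\ a=\sum_k\lambda_k(\chi_I-x_k).
$$
Row $i_0$ of $w$ shows that $2\sum_k\lambda_k\chi_k(j)\le1$ for each $j$, and therefore $\|a\|_\infty\le2$. For $i\in I$ we have $a(i)=2\sum\{\lambda_k:x_k(i)=-1\}$. Thus the set $\mathcal N=\{k:x_k\notin F_I\}$ satisfies $\sum_{k\in\mathcal N}\lambda_k\le r$.

We split
$$
w=\sum_{k\in\mathcal N}\lambda_k(p-x_k\otimes y_k)+a'\otimes1+b,
$$
where
$$
a'=\sum_{k\notin\mathcal N}\lambda_k(\chi_I-x_k),\qquad b=2\sum_{k\notin\mathcal N}\lambda_kx_k\otimes\chi_k .
$$
The vector $a'$ vanishes on $I$, and $\|a'\|_\infty\le r+2$. By \eqref{obs1},
\begin{equation}\label{split}
\langle T,w\rangle\ge\langle T,b\rangle-(2r+2)\delta .
\end{equation}
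Each column $b_j$ belongs to $\beta_jF_I$ for some $\beta_j\in[0,1]$.

b) Each $b_j$ is a combination of the vertices of $F_I$ with coefficients in $[0,1]$. So $\langle T,b\rangle\ge-2^n\delta$ by \eqref{obs2}, and $2^n+2r+2\le2^{n+2}$.

c) Write $w=\sum_s\tau_sx'_s\otimes y'_s$ as a convex combination of tensor products of sign vectors. Then
$$
b_j=\sum_s\tau_sy'_s(j)x'_s+2\Bigl(-\frac a2\Bigr)+\sum_{k\in\mathcal N}2\lambda_k\chi_k(j)(-x_k).
$$
The coefficients $\tau_s$, $2$ and $2\lambda_k\chi_k(j)$ add up to a number between $3$ and $4$. Placing the missing mass at $0$, we see that $b_j/4$ is the mean of a probability $P_j$ on $B_{\ell_\infty^n}$ satisfying
$$
P_j\le P:=\frac14\Bigl(\sum_s\tau_s(\delta_{x'_s}+\delta_{-x'_s})+2\delta_{-a/2}+2\sum_{k\in\mathcal N}\lambda_k\delta_{-x_k}+\delta_0\Bigr).
$$
Here $\delta_x$ is the point mass at $x$. The measure $P$ does not depend on $j$, and its total mass is at most $r+1$.

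For $\xi=(\xi_1,\dots,\xi_N)\in(B_{\ell_\infty^n})^N$ put $\bar\xi=\frac4N\sum_s\xi_s$. For $h>0$ let $x_{\xi,h}\in F_I$ be the point whose $i$-th coordinate, for $i\notin I$, is the number in $[-1,1]$ nearest to $\bar\xi(i)/h$. Let $h_j$ be the multiple of $\gamma$ in $[\beta_j+\gamma,\beta_j+2\gamma)$. Then $h_j<3$, and the numbers $h_j$ take at most $3/\gamma$ different values. Define a matrix $\tilde b$ by
$$
\tilde b_j=h_j\int x_{\xi,h_j}\,dP_j^N(\xi).
$$
Summing over the different values $h$ of the $h_j$ and using \eqref{obs2}, we obtain
\begin{equation}\label{btilde}
\langle T,\tilde b\rangle\ge-3\sum_h\int\|(Tx_{\xi,h})^-\|_1\,dP^N(\xi)\ge-9\gamma^{-1}(r+1)^N\delta .
\end{equation}

The part of $\tilde b-b$ in the rows of $I$ is $\chi_I\otimes(h_j-\beta_j)_j$, whose norm is at most $2\gamma$. For $i\notin I$ we have $|b_j(i)|+\gamma\le h_j$, so \eqref{hoeff} gives
$$
|\tilde b_j(i)-b_j(i)|\le\int\bigl(|\bar\xi(i)-b_j(i)|-\gamma\bigr)^+dP_j^N\le\int_\gamma^\infty2e^{-Nt^2/32}dt\le\frac{32}{N\gamma}e^{-N\gamma^2/32}\le\frac\gamma n .
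$$
Hence $\|\tilde b-b\|_\pi\le3\gamma$. Together with \eqref{split} and \eqref{btilde}, this proves c).
\end{proof}

\begin{theorem}\label{th-lower}
There is an absolute constant $C$ such that, for all $n\ge2$, $0<\eps<1$ and $\mu$,
$$
\eta(\ell_\infty^n,L_1(\mu),\eps)\ge\max\bigl\{2^{-n-5}\eps^2,\ \exp(-C\eps^{-2}\log^2n)\bigr\}.
$$
If $2/3<\eps<1$, then also $\eta(\ell_\infty^n,L_1(\mu),\eps)\ge n^{-C(\eps)}$, where $C(\eps)$ depends only on $\eps$.
\end{theorem}

\begin{proof}
Let $\|T\|=\|x_0\|=1$ and $\|Tx_0\|>1-\eta$. By density of simple functions, $T$ is a limit of norm-one operators with values in isometric copies of spaces $\ell_1^m$. The bounds for $\|S-T\|$ found below are smaller than $\eps$ by an amount independent of $T$ and $m$. So we may assume that the range space is $\ell_1^m$. After changing signs of coordinates, $x_0\ge0$ and $Tx_0\ge0$.

Let $I=\{i:x_0(i)>1-\eps\}$. Define $u_0\in F_I$ by $u_0=x_0$ outside $I$, so that $\|u_0-x_0\|<\eps$. The numbers $f_i=\langle T,e_i\otimes1\rangle$ satisfy $\sum|f_i|\le1$ and $\sum f_ix_0(i)>1-\eta$. For every $i$,
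$$
|f_i|-f_i\chi_I(i)\le\frac2\eps\bigl(|f_i|-f_ix_0(i)\bigr).
$$
Summing over $i$ we get $\langle T,p\rangle\ge1-\delta$ with $\delta=2\eta/\eps$. If $S_0\in\mathcal K_I$ is nonzero, then $S=S_0/\|S_0\|$ attains its norm at $u_0$, and
\begin{equation}\label{normalize}
\|S-T\|\le\|S_0-T\|+\bigl|1-\|S_0\|\bigr|\le2\|S_0-T\|.
\end{equation}

For $\eta=2^{-n-5}\eps^2$, Proposition \ref{pr-dist} b) gives $\dist(T,\mathcal K_I)\le\eps/4$. For $\eta=\eps^3(n+1)^{-N}/2200$, part c) with $\gamma=\eps/10$ gives $\dist(T,\mathcal K_I)\le2\eps/5$. The first assertion follows.

Now let $\eps>2/3$, and let $\gamma>0$ be small. Let $J$ be the complement of $I$, and write $T(x,z)=Ax+Gz$ on $\ell_\infty^{I\cup J}$. We apply c) to the operator $(t,z)\mapsto tA1+Gz$ on $\ell_\infty^{1+|J|}$, for which only one coordinate of the face is fixed. We also apply a) to $A$. If $\delta\le n^{-C'}$ for a suitable $C'=C'(\gamma)$, we obtain an operator $(t,z)\mapsto tg+G'z$ within distance $4\gamma$ of the former and an operator $A'$ within distance $\gamma$ of $A$, each in the corresponding cone. Fix $i_0\in I$. Since $\mathcal K_I$ is a convex cone, it contains
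$$
S_0(x,z)=\tfrac23A'x+\tfrac13\bigl(x(i_0)g+G'z\bigr).
$$
In particular $\|S_0\|=\langle S_0,p\rangle=1+O(\gamma)$.

Let $x,z,y$ be sign vectors and put $s=\max\{|\langle A,x\otimes y\rangle|,|\langle A,1\otimes y\rangle|\}$. Since $\|T\|\le1$, we have $|\langle G,z\otimes y\rangle|\le1-s$. Therefore
\begin{align*}
\langle S_0-T,(x,z)\otimes y\rangle&=\tfrac13\bigl(x(i_0)\langle A,1\otimes y\rangle-\langle A,x\otimes y\rangle\bigr)-\tfrac23\langle G,z\otimes y\rangle+O(\gamma)\\
&\le\tfrac23s+\tfrac23(1-s)+O(\gamma).
\end{align*}
The first inequality in \eqref{normalize} gives $\|S-T\|\le\frac23+O(\gamma)$, with an absolute implied constant. It suffices to choose $\gamma$ small in terms of $\eps$.
\end{proof}

\begin{remark}
Let $\eta$ be small and take $I=\{1,\dots,n\}$ in the above proof. Then $\langle T,p\rangle\ge1-2\eta$. Part a) gives a norm-one $S$ with $\|S-T\|\le6\sqrt\eta$ that attains its norm at a vertex $u_0$ with $\|u_0-x_0\|\le1$. So there is an estimate independent of $n$ as soon as the point may move by $1$. In this sense the range $0<\eps<1$ in Theorem \ref{th-fail} is the largest possible.
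\end{remark}

\section{Sharpness of the estimate for small $\eps$}

We now show that both the square of the logarithm and the factor $\eps^{-2}$ in Theorem \ref{th-lower} are necessary. The construction rests on two lemmas. A function on a finite product $\Sigma^d$ is called \emph{additive} if it has the form $g(v)=\sum_{l=1}^dg_l(v_l)$.

\begin{lemma}\label{le-round}
If $g$ is additive and $\|g\|_2\le1$, there is an integer-valued additive function $g'$ such that $\|g-g'\|_2^2\le40\,\E\dist(g,\Z)^2$.
\end{lemma}

\begin{proof}
Let $\beta=\E\dist(g,\Z)^2$. If $\beta>1/40$, take $g'=0$. Otherwise we use the inequalities
$$
8\dist(t,\Z)^2\le1-\cos2\pi t\le20\dist(t,\Z)^2\qquad(t\in\R).
$$
Put $\phi_l=|\E e^{2\pi ig_l}|$. By independence $\prod_l\phi_l\ge1-20\beta$, so
$$
\sum_l(1-\phi_l)\le-\log(1-20\beta)\le40\beta .
$$
Choose $c_l\in\R$ with $\phi_l=\E\cos2\pi(g_l-c_l)$, and let $n_l(v_l)$ be an integer nearest to $g_l(v_l)-c_l$. Then $\sum_l\E(g_l-c_l-n_l)^2\le5\beta$.

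By independence again, $g-\sum_ln_l=c+r$, where $c$ is constant, $\E r=0$ and $\|r\|_2^2\le5\beta$. Since $\dist(c,\Z)\le\dist(g,\Z)+|r|$ pointwise, we have $\dist(c,\Z)\le(1+\sqrt5)\sqrt\beta$. Let $g'$ be the sum of $\sum_ln_l$ and an integer nearest to $c$. Then $\|g-g'\|_2^2\le16\beta$.
\end{proof}

For the rest of the section, $q$ is a power of $2$ and $2\le d\le q$. We put
$$
\Sigma=\{1,\dots,q\}\times\{-1,1\},\qquad V=\Sigma^d,
$$
and we write the coordinates of $v\in V$ as $v_l=(a_l,b_l)$. Let $H$ be the set of all functions $h:\{1,\dots,d\}\times\{1,\dots,q\}\to\{-1,1\}$, and define
$$
t(h,v)=\bigl(b_lh(l,a_l)\bigr)_{l\le d}\in\{-1,1\}^d .
$$
If one of $h,v$ is fixed and the other is uniformly distributed, then $t(h,v)$ is uniformly distributed.

\begin{lemma}\label{le-kernel}
Let $\rho,\alpha\in(0,1)$, $D=\lceil3\alpha\rho^2d\rceil$ and $\delta=4^dq^{-\alpha d}$. There is $k:\{-1,1\}^d\to\R$ with the following properties.
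\begin{enumerate}
\item[1)] $k$ and $\Pi$ have the same Walsh coefficients of degrees $0$ and $1$.
\item[2)] $\|k\|_\infty\le(d+2)\|\Pi_D\|_2^2$.
\item[3)] For every $\psi:V\to\R$, the function $F_\psi(h)=\E_vk(t(h,v))\psi(v)$ satisfies
$$
\|F_\psi\|_1\le4\|\psi\|_1+\sqrt\delta\,\|\psi\|_2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ equal $\Pi_D$ where $|\Pi_D|>(d+1)\|\Pi_D\|_2^2$, and $0$ elsewhere. Then $\|R\|_1\le1/(d+1)$. So the part $R_1$ of degree at most one of the Walsh expansion of $R$ satisfies $\|R_1\|_\infty\le1$. The function $k=\Pi_D-R+R_1$ satisfies 1) and 2), and $\|k-\Pi_D\|_1\le2$.

Write $k=\Pi+(k-\Pi_D)-(\Pi-\Pi_D)$. The first two terms contribute at most $3\|\psi\|_1$ to $\|F_\psi\|_1$. For the third one, let $m(v,v')$ be the cardinality of the set $\{l:a_l=a'_l\}$. The expectation $\E_ht(h,v)_At(h,v')_B$ vanishes unless $A=B$ and $A$ is contained in this set. Thus
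$$
\E_h\bigl|\E_v(\Pi-\Pi_D)(t(h,v))\psi(v)\bigr|^2\le\E_{v,v'}|\psi(v)\psi(v')|\,\phi(m(v,v')),
$$
where $\phi(m)=\sum_{s>D}\binom ms\rho^{2s}$.

If $m\le\alpha d$, then $\phi(m)\le2^{-D}(1+2\rho^2)^m\le2^{-D}e^{2\alpha\rho^2d}\le1$. In any case $\phi(m)\le2^d$. For fixed $v$, the probability that $m(v,v')>\alpha d$ is at most $2^dq^{-\alpha d}$. On that event we use $2|\psi(v)\psi(v')|\le\psi(v)^2+\psi(v')^2$. Hence the right-hand side above is at most $\|\psi\|_1^2+\delta\|\psi\|_2^2$, and 3) follows.
\end{proof}

\begin{theorem}\label{th-sharp}
There are absolute constants $c,\eps_0>0$ such that
$$
\eta(\ell_\infty^n,L_1(\mu),\eps)\le\exp(-c\,\eps^{-2}\log^2n)
$$
whenever $0<\eps\le\eps_0$, $n\ge\eps^{-13}$ and $L_1(\mu)$ is infinite-dimensional.
\end{theorem}

\begin{proof}
\emph{Step 1: the parameters.} Put
$$
\kappa=\frac1{1200},\qquad\rho=\frac{40\eps}\kappa,\qquad d=\lceil\eps^{-2}\log n\rceil,
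$$
and let $q$ be the power of $2$ in $[n^{1/6},2n^{1/6})$. By taking $\eps_0$ small we ensure that $\rho<1$ and that $n$ exceeds any given absolute constant. In particular $d\le2n^{2/13}\log n\le q$.

Since $\rho^2d=O(\log n)$, \eqref{riesz} allows us to fix an absolute $\alpha\in(0,1)$ such that $\|\Pi_D\|_2^2\le\alpha^{-1}n^{1/20}$ for $D=\lceil3\alpha\rho^2d\rceil$. Let $k$, $F_\psi$ and $\delta$ be as in Lemma \ref{le-kernel}. For large $n$ we have
\begin{equation}\label{delta}
\delta\le n^{-\alpha d/12}\le\exp\Bigl(-\frac\alpha{12}\,\eps^{-2}\log^2n\Bigr)\le\eps .
\end{equation}
We shall prove that $\eta(\ell_\infty^n,L_1(\mu),\eps)\le\delta$.

\emph{Step 2: the index sets.} Identify $\Sigma$ with the field of $2q$ elements, choose distinct $\gamma_1,\dots,\gamma_d\in\Sigma$, and put
$$
I=\{(\sigma\gamma_l+\sigma')_{l\le d}:\sigma,\sigma'\in\Sigma\}\subset V .
$$
Then $|I|=4q^2$. The coordinates of a uniformly distributed point of $I$ are uniformly distributed and pairwise independent.

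Let $M=\lceil32\|k\|_\infty^2\log(2|V|)\rceil$ and $J=\{1,\dots,M\}\times I$. We have $M=O(n^{3/5}\log n)$, so $|I|+|J|=O(n^{14/15}\log n)$. Thus $|I|+|J|\le n$.

Take independent uniform elements $h^1,\dots,h^M$ of $H$. For $j=(i,u)\in J$, with $u=(a_l,b_l)_{l}$, define $h_j(l,a)=b_lh^i(l,a)$. For each fixed $u$ the $M$ functions $h_{(i,u)}$ are again independent and uniform. Apply Lemma \ref{le-sample} with $p=1$ to each of these families and average over $u$. By Lemma \ref{le-kernel}, there is a choice of the $h^i$ such that, for every $\psi$,
\begin{equation}\label{sampled2}
\frac1{|J|}\sum_{j\in J}|F_\psi(h_j)|\le5\|\psi\|_1+\sqrt\delta\,\|\psi\|_2 .
\end{equation}
Moreover, by the pairwise independence in $I$,
\begin{equation}\label{orth}
\sum_{j\in J}h_j(l,a)=0,\qquad\sum_{j\in J}h_j(l,a)h_j(l',a')=0\quad(l\ne l').
\end{equation}

\emph{Step 3: the operator.} On $\Omega=(J\cup\{0\})\times V$ consider the probability
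$$
\nu(0,v)=\frac1{2|V|},\qquad\nu(j,v)=\frac{\Pi(t(h_j,v))}{2|J||V|}\quad(j\in J).
$$
We write $\langle f,g\rangle=\int fg\,d\nu$, and we regard functions on $V$ as functions on $\Omega$. Conditionally on the first coordinate of a point of $\Omega$, the $v_l$ are independent. Their density is $1+\rho b_lh_j(l,a_l)$ if that coordinate is $j\in J$, and $1$ if it is $0$. By \eqref{orth}, the $v_l$ are uniformly distributed and pairwise independent under $\nu$. Hence an additive function has the same norm in $L_2(V)$, in $L_2(I)$ and in $L_2(\nu)$.

For $x\in\R^I$, let $Ax$ be the additive function whose restriction to $I$ is the orthogonal projection of $x$, in $L_2(I)$, onto the restrictions of additive functions. For $z\in\R^J$ put
$$
(Gz)(j,v)=z_j\quad(j\in J),\qquad(Gz)(0,v)=-\frac1{|J|}\sum_{j\in J}z_jk(t(h_j,v)).
$$
Define $T:\ell_\infty^{I\cup J}\to L_1(\nu)$ by $T(x,z)=Ax+\kappa Gz$. Clearly $T(1,0)=1$.

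\emph{Step 4: $\|T\|\le1+\delta$.} If $g$ is additive, then
\begin{equation}\label{kill}
\langle Gz,g\rangle=\frac1{2|J|}\sum_jz_j\,\E_v\bigl[g(v)\,(\Pi-k)(t(h_j,v))\bigr]=0 .
\end{equation}
Indeed, by 1) in Lemma \ref{le-kernel}, the conditional expectation of $(\Pi-k)(t(h_j,v))$ given any single $v_l$ is zero. Next, let $\|z\|_\infty\le1$ and let $f:\Omega\to\Z$. By \eqref{sampled2} and the inequality $|f|\le f^2$,
\begin{equation}\label{integer}
\langle Gz,f\rangle\le5\|f\|_{L_1(\nu)}+\sqrt\delta\,\|f\|_{L_2(\nu)}\le6\|f\|_{L_2(\nu)}^2+\delta .
\end{equation}

Now let $x,z$ be sign vectors, let $y:\Omega\to\{-1,1\}$, and put $s=\|y-Ax\|_{L_2(\nu)}$. Since $\|Ax\|_2\le1$, we have $\langle Ax,y\rangle\le1-s^2/2$. Looking at $\{0\}\times V$ we see that $\E_v\dist(Ax(v),\Z)^2\le2s^2$. Lemma \ref{le-round} provides an integer-valued additive $g'$ with $\|Ax-g'\|_2^2\le80s^2$, and so $\|y-g'\|_{L_2(\nu)}\le10s$. By \eqref{kill} and \eqref{integer},
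$$
\langle T(x,z),y\rangle=\langle Ax,y\rangle+\kappa\langle Gz,y-g'\rangle\le1-\frac{s^2}2+\kappa(600s^2+\delta)\le1+\delta .
$$

\emph{Step 5: the contradiction.} Suppose that $\eta(\ell_\infty^n,L_1(\mu),\eps)>\delta$. Let $S$ and $y_0$ be given by 2) in Lemma \ref{le-transfer}, and put $\Delta=\eps+\delta\le2\eps$. Then $\int y_0\,d\nu\ge1-\Delta$ and $\langle S(0,z),1\rangle=0$ for all $z$. Also $S(1,z)\ge0$ for every sign vector $z$, which means that
\begin{equation}\label{dom}
\sum_{j\in J}|Se_j|\le S(1,0).
\end{equation}
We will estimate in two ways the number
$$
X=\sum_{j\in J}\langle Se_j,\xi_j\rangle,\qquad\text{where }\ \xi_j(v)=\frac1d\sum_{l=1}^db_lh_j(l,a_l).
$$

For $l\le d$ and $\sigma=(a,b)\in\Sigma$, let $W=W_{l,\sigma}$ be the indicator function of $\{v_l=\sigma\}$. Let $U=U_{l,\sigma}$ be its restriction to $I$, and let $z=(bh_j(l,a))_{j\in J}$. Expanding the inequality $\langle S(1-2U,-z),1-2W\rangle\le1$ gives
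$$
\langle S(0,z),W\rangle\le\langle S(U,0),1\rangle+\langle S(1,0),W\rangle-2\langle S(U,0),W\rangle .
$$
We sum over $\sigma$ and average over $l$. The result is $X\le2-2\Lambda_1(S)$, where
$$
\Lambda_1(R)=\frac1d\sum_{l,\sigma}\langle R(U_{l,\sigma},0),W_{l,\sigma}\rangle .
$$
With independent random signs $\epsilon_\sigma$, the sum over $\sigma$ equals
$$
\E\Bigl\langle R\Bigl(\sum_\sigma\epsilon_\sigma U_{l,\sigma},0\Bigr),\sum_\sigma\epsilon_\sigma W_{l,\sigma}\Bigr\rangle ,
$$
so $\|\Lambda_1\|\le1$. Since $AU_{l,\sigma}=W_{l,\sigma}$, we have $\Lambda_1(y_0T)=\int y_0\,d\nu\ge1-\Delta$. Thus $\Lambda_1(S)\ge1-2\Delta$, and
\begin{equation}\label{Xup}
X\le4\Delta .
\end{equation}

For the opposite estimate, set $h_0=0$ and define $g_j$ on $\Omega$, for $j\in J$, by
$$
g_j(j',v)=\E_{l,a}\,h_j(l,a)h_{j'}(l,a)\qquad(j'\in J\cup\{0\}).
$$
The functional $\Lambda_2(R)=\sum_{j\in J}\langle Re_j,g_j\rangle$ is an average over $(l,a)$ of functionals $\langle R(0,z),y\rangle$ with $\|z\|_\infty,\|y\|_\infty\le1$. So $\|\Lambda_2\|\le1$. As $g_j(j,v)=1$ and $g_j(0,v)=0$,
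$$
\Lambda_2(y_0T)=\kappa\int_{J\times V}y_0\,d\nu\ge\kappa\Bigl(\frac12-\Delta\Bigr),\qquad\text{and hence}\quad\Lambda_2(S)\ge\frac\kappa2-2\Delta .
$$

Conditionally on the first coordinate of a point of $\Omega$, the function $\xi_j$ is an average of $d$ independent signs, and its mean is $\rho g_j$. By \eqref{hoeff}, the function $\zeta=\max_j|\xi_j-\rho g_j|\le2$ satisfies
$$
\int\zeta\,d\nu\le\sqrt{2\log(2n)/d}\le2\eps .
$$
Therefore $\langle S(1,0),\zeta\rangle\le\langle y_0,\zeta\rangle+2\Delta\le2\eps+2\Delta$. Using \eqref{dom} we get
$$
X\ge\rho\Lambda_2(S)-\langle S(1,0),\zeta\rangle\ge\frac{\rho\kappa}2-2\eps-4\Delta=18\eps-4\Delta .
$$
Comparing with \eqref{Xup} we obtain $18\eps\le8\Delta\le16\eps$, which is absurd. In view of \eqref{delta}, the theorem holds with $c=\alpha/12$.
\end{proof}

\section{Consequences for pairs of classical spaces}

Theorems \ref{th-fail}, \ref{th-lower} and \ref{th-sharp} give the order of the logarithm of the modulus in two ranges of $\eps$.

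\begin{corollary}\label{co-order}
Let $L_1(\mu)$ be infinite-dimensional and put $\eta_n(\eps)=\eta(\ell_\infty^n,L_1(\mu),\eps)$.
\begin{enumerate}
\item[1)] For $\eps\le\eps_0$ and $n\ge\eps^{-13}$, we have $\log(1/\eta_n(\eps))\asymp\eps^{-2}\log^2n$, with absolute constants.
\item[2)] For $2/3<\eps<1$ and $n\ge n_0(\eps)$, we have $\log(1/\eta_n(\eps))\asymp\log n$, with constants depending only on $\eps$.
\end{enumerate}
\end{corollary}

We do not know for which $\eps\in[\eps_0,2/3]$ the behavior changes, nor the exact order when $n<\eps^{-13}$. The numerical constants have not been optimized.

The qualitative question has a complete answer.

\begin{corollary}\label{co-class}
The real pair $(C_0(K),L_1(\mu))$ has the Bishop-Phelps-Bollob\'as property for operators if and only if at least one of the two spaces is finite-dimensional. Otherwise its modulus vanishes for every $0<\eps<1$.
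\end{corollary}

\begin{proof}
If both spaces are infinite-dimensional, let $n\to\infty$ in Theorem \ref{th-fail}. If $K$ is finite, the property is due to Acosta and D\'avila \cite[Corollary 4.5]{AD}, and it also follows from Theorem \ref{th-lower}. If $L_1(\mu)$ is finite-dimensional, then it is polyhedral and so it has property $\beta$ of Lindenstrauss. For such a space $Y$, every pair $(X,Y)$ has the BPBp \cite[Theorem 2.2]{AAGM}.
\end{proof}

In particular, the real pairs $(c_0,\ell_1)$, $(\ell_\infty,\ell_1)$, $(C[0,1],L_1[0,1])$ and $(L_\infty[0,1],L_1[0,1])$ fail the BPBp, although all of them have it for complex scalars \cite{Ac}. It also follows that a space $Y$ may have the AHSp-$\ell_\infty^n$ for every $n$ while $(c_0,Y)$ fails the BPBp.

Finally, the BPBp for bilinear forms on $X\times Y$ asks for the simultaneous approximation of a form and of a pair of points where it almost attains its norm. It implies the BPBp for operators for the pair $(X,Y^*)$; see \cite{KLM}. Since the dual of $C_0(K)$ is an $L_1(\mu)$ space, Corollary \ref{co-class} shows that the main theorem of \cite{KLM} has no real counterpart.

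\begin{corollary}
If $K_1$ and $K_2$ are infinite locally compact Hausdorff spaces, then the Bishop-Phelps-Bollob\'as property for bilinear forms fails on the real space $C_0(K_1)\times C_0(K_2)$. In particular, it fails on $c_0\times c_0$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ac} M.D. Acosta, \emph{The Bishop-Phelps-Bollob\'as property for operators on $C(K)$}, arXiv:1405.6428.

\bibitem{AAGM} M.D. Acosta, R.M. Aron, D. Garc\'{\i}a and M. Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{ABC} M.D. Acosta, J. Becerra Guerrero, Y.S. Choi, M. Ciesielski, S.K. Kim, H.J. Lee, M.L. Louren\c{c}o and M. Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as property for operators between spaces of continuous functions}, Nonlinear Anal. \textbf{95} (2014), 323--332.

\bibitem{ABGKM} M.D. Acosta, J. Becerra Guerrero, D. Garc\'{\i}a, S.K. Kim and M. Maestre, \emph{The Bishop-Phelps-Bollob\'as property: a finite-dimensional approach}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 173--190.

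\bibitem{AD} M.D. Acosta and J.L. D\'avila, \emph{A basis of $\R^n$ with good isometric properties and some applications to denseness of norm attaining operators}, arXiv:1811.08387.

\bibitem{ADS} M.D. Acosta, J.L. D\'avila and M. Soleimani-Mourchehkhorti, \emph{Characterization of Banach spaces $Y$ satisfying that the pair $(\ell_\infty^4,Y)$ has the Bishop-Phelps-Bollob\'as property for operators}, arXiv:1803.04727.

\bibitem{AS} M.D. Acosta and M. Soleimani-Mourchehkhorti, \emph{Bishop-Phelps-Bollob\'as property for positive operators between classical Banach spaces}, arXiv:1905.12972.

\bibitem{BP} E. Bishop and R.R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bol} B. Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{BD} F.F. Bonsall and J. Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, Cambridge University Press, 1971.

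\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman, \emph{Approximation of zonoids by zonotopes}, Acta Math. \textbf{162} (1989), 73--141.

\bibitem{DR} S. Dantas and H. del R\'{\i}o, \emph{On the Bollob\'as theorem for complex $C(K)$-spaces}, arXiv:2607.22228.

\bibitem{Fil} Y. Filmus, \emph{Friedgut-Kalai-Naor theorem for slices of the Boolean cube}, arXiv:1410.7834.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. \textbf{29} (2002), 427--437.

\bibitem{Kim} S.K. Kim, \emph{The Bishop-Phelps-Bollob\'as theorem for operators from $c_0$ to uniformly convex spaces}, Israel J. Math. \textbf{197} (2013), 425--435.

\bibitem{KL} S.K. Kim and H.J. Lee, \emph{The Bishop-Phelps-Bollob\'as property for operators from $C(K)$ to uniformly convex spaces}, J. Math. Anal. Appl. \textbf{421} (2015), 51--58.

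\bibitem{KLM} S.K. Kim, H.J. Lee and M. Mart\'{\i}n, \emph{Bishop-Phelps-Bollob\'as property for bilinear forms on spaces of continuous functions}, arXiv:1410.0514.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{Lin} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.

\bibitem{RS} A. Rubinstein and M. Safra, \emph{Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input}, arXiv:1512.09045.

\bibitem{Sch} G. Schechtman, \emph{More on embedding subspaces of $L_p$ in $\ell_r^n$}, Compositio Math. \textbf{61} (1987), 159--169.

\end{thebibliography}

\end{document}
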